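\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title[Finite Neumann Series and Realizations]{Finite Neumann Series and the Use of Realizations in Free Probability}
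\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helton, Mai, and Speicher showed that the Cauchy transform of a noncommutative rational expression in operators can be read off from a linear pencil and that, in the presence of a faithful trace, every minimal selfadjoint realization provides such a pencil. We give a short, self-contained proof of these results in their full generality. It rests on one observation: over a stably finite algebra, the inverse of $I-\sum_j A_j\otimes X_j$, whenever it exists, is a finite sum $\sum_w A^w\otimes a_w$. This replaces the Kalman decomposition, the state space similarity theorem, and the factorization of hollow matrices.
\end{abstract}

\maketitle

\section{Introduction}

Free probability computes the distribution of a rational expression in free random variables by passing to a matrix whose entries have degree at most one. For instance,
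\begin{equation}\label{eq:example}
\big(1-x_1(1-x_2)^{-1}x_1\big)^{-1}
=\mat{1&0}\mat{1&-x_1\\-x_1&1-x_2}^{-1}\mat{1\\0},
\end{equation}
and the matrix on the right is accessible to operator-valued subordination \cite{BMS17}. Every rational expression $r$ which is defined at $0$ has such a ``realization''
$$\br(x)=D+C\big(I-L_A(x)\big)^{-1}B,\qquad L_A(x)=A_1x_1+\dots+A_gx_g.$$
It has in fact many, and for computations one wants a minimal one.

By definition, $r$ and $\br$ only have to agree on tuples of matrices. If $r$ is defined at a tuple $X$ of operators, we thus face two questions.
\begin{itemize}
\item \emph{Values.} If $\br$ is defined at $X$ as well, is $\br(X)=r(X)$?
\item \emph{Domains.} If $\br$ is minimal, is it automatically defined at $X$?
\end{itemize}
Some finiteness is required: the expression $(1+x_1)\big((1+x_2)(1+x_1)\big)^{-1}(1+x_2)$ equals $1$ on matrices, but its value at $(S-1,S^*-1)$ is $SS^*$ for any isometry $S$. Helton, Mai, and Speicher \cite{HMS18} answered both questions affirmatively for stably finite algebras. This is the substantial part of their main result, the representation of Cauchy transforms in \cite[Theorems 6.10 and 6.11]{HMS18}.

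Their proof goes through the structure theory of realizations. For the values, the Kalman decomposition turns the system matrix of a realization of $0$ into a hollow matrix, which is factored through a smaller size and compared with its LDU decomposition. For the domains, the Kalman decomposition is combined with a lemma on block triangular matrices and with the state space similarity theorem. The latter theorem, the symmetrization of minimal realizations, and the comparison of several notions of equivalence are imported from \cite{HMV06}. Porat and Vinnikov \cite{PV21} later treated realizations around a matrix point, again by means of Kalman decomposition, similarity, and the triangular lemma. The statement on values goes back to Cohn \cite[Theorem 7.8.3]{Co06}, and it has a short proof once the free field and the theory of inner rank are available \cite[Theorem 4.4]{MSY19}. The statement on domains is due, for matrices, to Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{KVV09} and Vol\v{c}i\v{c} \cite{Vol17}.

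Our starting point is the case of small $X$, where the Neumann series
$$\big(I-L_A(X)\big)^{-1}=\sum_w A^w\otimes X^w$$
shows that $\br(X)$ depends only on $D$ and the coefficients $CA^wB$. For this conclusion it does not matter what the second tensor factors are. We show that in a stably finite algebra there is always a \emph{finite} expansion
\begin{equation}\label{eq:intro}
\big(I-L_A(X)\big)^{-1}=\sum_w A^w\otimes a_w,
\end{equation}
as soon as the left hand side exists. Both questions are then settled in a few lines. Applied to the direct sum of two realizations, \eqref{eq:intro} expands both with the same $a_w$, so that their values agree. Moreover, the tuple $A'$ of a minimal realization satisfies every polynomial relation that $A$ satisfies, so that we may replace $A$ by $A'$ in \eqref{eq:intro} and obtain an inverse of $I-L_{A'}(X)$.

The closest precedent for this argument is due to Klep and Vol\v{c}i\v{c} \cite[proof of Theorem 3.6]{KV17}. For matrix tuples $X$, they transport invertibility along a homomorphism between the algebras generated by the coefficients of two pencils. Their tool is the Cayley--Hamilton theorem, which is not available for operators and for which \eqref{eq:intro} is our substitute. That a minimal realization inherits all relations is a basic property of Reutenauer's syntactic algebra \cite{Reu80}. Finally, \eqref{eq:intro} says that a certain subring of a matrix ring is closed under inversion. Results of this kind were obtained over Noetherian rings and for subrings given by a pattern of zeros in \cite{SvW07,FSvW11}; the block triangular case is contained in \cite[Lemma 5.2]{HMS18} and its proof.

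Sect.~\ref{sec:expr} fixes the terminology, and Sect.~\ref{sec:constr} constructs a first realization. The new argument occupies Sects.~\ref{subsec:neumann} and \ref{subsec:compare}. In Sect.~\ref{sec:FP} we arrive at Theorems \ref{thm:main1} and \ref{thm:main2}, which are Theorems 6.10 and 6.11 of \cite{HMS18}. The remaining steps, in particular the linearization and the final Schur complement, are classical, and we claim no novelty for them. We prove them too, so that no result of realization theory or of the theory of the free field is assumed.

\section{NC Rational Expressions and Their Realizations}\label{sec:expr}

Algebras are over $\KK=\RR$ or $\KK=\CC$, and algebras and homomorphisms are unital. We identify $M_n(\cA)$ with $M_n(\KK)\otimes\cA$, and a scalar matrix $B$ with $B\otimes 1$. For a word $w=j_1\cdots j_l$ in the letters $1,\dots,g$ and a $g$-tuple $A$, we put $|w|=l$, $w^*=j_l\cdots j_1$, and $A^w=A_{j_1}\cdots A_{j_l}$; the empty word gives the identity.

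\subsection{Schur Complements}\label{subsec:Schur}

If $d$ is invertible and $s=a-bd^{-1}c$, then
$$\mat{a&b\\c&d}=\mat{I&bd^{-1}\\0&I}\mat{s&0\\0&d}\mat{I&0\\d^{-1}c&I}.$$
Hence, if the \textbf{Schur complement} $s$ is invertible too, the block matrix is invertible and its inverse has upper left block $s^{-1}$.

\subsection{Expressions and Their Domains}

We use the definitions of \cite{HMS18}. A (matrix-valued) \textbf{rational expression} $r$ in $x=(x_1,\dots,x_g)$ is a formula built from noncommutative polynomials with matrix coefficients by sums, products, and inverses, with compatible sizes. This includes matrices $(r_{ij})=\sum_{i,j}e_ir_{ij}e_j^*$ of scalar expressions. The \textbf{domain} $\dom_\cA(r)$ consists of all $X\in\cA^g$ for which every inverse in the formula exists after substituting $X$ for $x$; the result of the substitution is $r(X)$. Homomorphisms map domains into domains and commute with evaluation.

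We call $r$ \textbf{regular} if $0\in\dom_\KK(r)$. We call it \textbf{selfadjoint} if $r(X)^*=r(X)$ for every $*$-algebra $\cA$ and every tuple $X\in\dom_\cA(r)$ of selfadjoint elements. Two expressions are \textbf{matrix-equivalent} if, for every $n$, they agree on the intersection of their $M_n(\KK)$-domains.

A \textbf{linear pencil} is an expression $Q=Q_0+Q_1x_1+\dots+Q_gx_g$ with scalar matrices $Q_j$, so that $Q(X)=Q_0\otimes1+\sum_jQ_j\otimes X_j$. The pencil with coefficients $Q_j^*$ is denoted by $Q^*$.

\subsection{Descriptor Realizations}

A \textbf{descriptor realization} of a regular expression $r$ is an expression
$$\br(x)=D+C\big(J-L_A(x)\big)^{-1}B,\qquad J=J^*=J^{-1},$$
with scalar matrices $D,C,J,A_j,B$, which is matrix-equivalent to $r$. It is itself a regular expression. We speak of a \textbf{selfadjoint descriptor realization} if $D$ and all $A_j$ are selfadjoint and $C=B^*$. State space dimension zero is allowed, in which case $\br=D$.

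Replacing $(J,A,B)$ by $(I,JA,JB)$ changes neither domains nor values, and gives the \textbf{monic form} of $\br$. We call $\br$, and also the triple $(C,A,B)$ of its monic form, \textbf{minimal} if the ranges of the matrices $A^wB$ span the whole space (controllability) and the kernels of the matrices $CA^w$ intersect in $\{0\}$ (observability).

\subsection{Reading Off the Coefficients}

Fix $m\geq0$. Let $\cN$ be the quotient of $\KK\langle x\rangle$ by the ideal spanned by the words of length greater than $m$, and let $N\in\cN^g$ be the image of $x$. The elements $N^w$ with $|w|\leq m$ form a basis of $\cN$, and $(N^w)^*=N^{w^*}$ makes $\cN$ a $*$-algebra. The geometric series gives
\begin{equation}\label{eq:coeff}
C\big(I-L_A(N)\big)^{-1}B=\sum_{|w|\leq m}CA^wB\otimes N^w.
\end{equation}

\begin{lem}\label{lem:nilpotent}
Every regular expression is defined at $N$, and matrix-equivalent regular expressions have the same value there.
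\end{lem}

\begin{proof}
A square matrix over $\cN$ with invertible constant term is invertible, by a terminating geometric series. By induction on the formula, a regular $r$ is therefore defined at $N$, and $r(N)$ has constant term $r(0)$. The second claim holds because $\cN$ embeds into a matrix algebra by its left regular representation.
\end{proof}

\section{Construction of a Realization}\label{sec:constr}

The following induction goes back to Sch\"utzenberger \cite{Sch61} and Cohn \cite{Co06}. Together with the control of domains and the corollary below, it appears in \cite[Sect.~4]{HMS18}.

\begin{lem}\label{lem:linearize}
For every rational expression $r$ there are a square linear pencil $Q$ and scalar matrices $u,v$ such that, for every algebra $\cA$ and every $X\in\dom_\cA(r)$, the matrix $Q(X)$ is invertible and $r(X)=uQ(X)^{-1}v$.
\end{lem}

\begin{proof}
Polynomials are sums of products of linear pencils, so we may start the induction from a pencil $\Lambda$. If $(u',Q',v')$ and $(u'',Q'',v'')$ belong to $r'$ and $r''$, we choose $(u,Q,v)$ as follows:
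$$
\begin{array}{c@{\qquad}c@{\quad}c@{\quad}c}
\text{for }\Lambda: & \mat{I&0}, & \mat{I&-\Lambda\\0&I}, & \mat{0\\I};\\[3ex]
\text{for }r'+r'': & \mat{u'&u''}, & \mat{Q'&0\\0&Q''}, & \mat{v'\\v''};\\[3ex]
\text{for }r'r'': & \mat{u'&0}, & \mat{Q'&-v'u''\\0&Q''}, & \mat{0\\v''};\\[3ex]
\text{for }(r')^{-1}: & \mat{I&0}, & \mat{0&u'\\-v'&Q'}, & \mat{I\\0}.
\end{array}
$$
In the first three cases, $Q(X)$ is block triangular with invertible diagonal blocks, and we use
$$\mat{a&-b\\0&d}^{-1}=\mat{a^{-1}&a^{-1}bd^{-1}\\0&d^{-1}}.$$
In the last case, the Schur complement of $Q'(X)$ in $Q(X)$ is the invertible matrix $r'(X)$.
\end{proof}

\begin{cor}\label{cor:linearize}
Let $r$ be a rational expression.
\begin{enumerate}
\item[(i)] If $r$ is regular and $D$ is any scalar matrix of the same size, there is a triple $(C,A,B)$ such that, for every algebra $\cA$ and every $X\in\dom_\cA(r)$, the matrix $I-L_A(X)$ is invertible and $r(X)=D+C(I-L_A(X))^{-1}B$.
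\item[(ii)] If $r$ is selfadjoint, it has a \textbf{selfadjoint formal linear representation}. This is a pair of a pencil $\widetilde Q=\widetilde Q^*$ and a scalar matrix $\widetilde v$ such that, for every $*$-algebra $\cA$ and every selfadjoint $X\in\dom_\cA(r)$, the matrix $\widetilde Q(X)$ is invertible and $r(X)=-\widetilde v^*\widetilde Q(X)^{-1}\widetilde v$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Apply Lemma \ref{lem:linearize} to $r-D$. By regularity, $Q_0=Q(0)$ is invertible. Put $C=u$, $A_j=-Q_0^{-1}Q_j$, and $B=Q_0^{-1}v$.

(ii) Apply Lemma \ref{lem:linearize} to $r$ and put
$$\widetilde Q=-\mat{0&Q^*\\Q&0},\qquad \widetilde v=\mat{\frac12u^*\\v}.$$
As $Q^*(X)=Q(X)^*$, the matrix $\widetilde Q(X)$ is invertible, and $-\widetilde v^*\widetilde Q(X)^{-1}\widetilde v=\frac12r(X)+\frac12r(X)^*=r(X)$.
\end{proof}

\section{Evaluations on Stably Finite Algebras}\label{sec:eval}

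\subsection{Stable Finiteness and Traces}

An algebra $\cA$ is \textbf{stably finite} if $ab=1$ implies $ba=1$ for all $n$ and all $a,b\in M_n(\cA)$. Matrix algebras have this property. The other case that we need is also standard.

\begin{lem}\label{lem:trace}
If a $C^*$-algebra $\cA$ carries a faithful tracial state $\phi$, then it is stably finite.
\end{lem}

\begin{proof}
Let $ab=1$ in $M_n(\cA)$. Then $1=b^*a^*ab\leq\|a\|^2b^*b$, so $b^*b$ is invertible. The faithful tracial state $\tr_n\otimes\phi$ takes the value $1$ on the projection $p=b(b^*b)^{-1}b^*$. Hence $p=1$, so $b$ has a right inverse, which must be $a$.
\end{proof}

\subsection{The Finite Neumann Series}\label{subsec:neumann}

The next lemma is the only place where the definition of stable finiteness is put to use.

\begin{lem}\label{lem:neumann}
Let $\cA$ be stably finite, $X\in\cA^g$, and $A\in M_n(\KK)^g$. Denote by $\cE\subseteq M_n(\KK)$ the algebra spanned by all $A^w$. If $T=I-L_A(X)$ is invertible in $M_n(\cA)$, then $T^{-1}\in\cE\otimes\cA$. In other words,
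$$T^{-1}=\sum_wA^w\otimes a_w$$
with elements $a_w\in\cA$, only finitely many of which are nonzero.
\end{lem}

\begin{proof}
The algebra $F=\cE\otimes\cA$ contains $I$ and $T$, and it is a free right $\cA$-module of rank $d=\dim\cE$. Choose a linear projection $P$ of $M_n(\KK)$ onto $\cE$. Then
$$\lambda(Z)=TZ\qquad\text{and}\qquad\mu(Z)=(P\otimes\id)(T^{-1}Z)$$
define endomorphisms of the right $\cA$-module $F$, and $\mu\lambda=\id_F$. The endomorphism ring of $F$ is $M_d(\cA)$, so stable finiteness gives $\lambda\mu=\id_F$. Thus $T\mu(I)=I$, that is, $T^{-1}=\mu(I)\in F$.
\end{proof}

\subsection{Values and Domains}\label{subsec:compare}

\begin{prop}\label{prop:compare}
Let $(C,A,B)$ and $(C',A',B')$ be triples, possibly of different state space dimensions, with
\begin{equation}\label{eq:same}
CA^wB=C'A'^{\,w}B'\qquad\text{for all words }w.
\end{equation}
Let $\cA$ be stably finite and $X\in\cA^g$. Put $T=I-L_A(X)$ and $T'=I-L_{A'}(X)$, and assume that $T$ is invertible.
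\begin{enumerate}
\item[(i)] If $T'$ is invertible, then $CT^{-1}B=C'T'^{-1}B'$.
\item[(ii)] If $(C',A',B')$ is minimal, then $T'$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Lemma \ref{lem:neumann}, applied to the tuple $A\oplus A'$, gives a finite sum
$$T^{-1}\oplus T'^{-1}=\sum_w(A^w\oplus A'^{\,w})\otimes a_w.$$
Therefore
$$CT^{-1}B=\sum_wCA^wB\otimes a_w=\sum_wC'A'^{\,w}B'\otimes a_w=C'T'^{-1}B'.$$

(ii) If $p\in\KK\langle x\rangle$ satisfies $p(A)=0$, then \eqref{eq:same} yields
$$C'A'^{\,\alpha}\,p(A')\,A'^{\,\beta}B'=CA^\alpha\,p(A)\,A^\beta B=0$$
for all words $\alpha,\beta$, and so $p(A')=0$ by minimality. Hence $\pi(p(A))=p(A')$ defines a homomorphism on the algebra $\cE$ spanned by the $A^w$. By Lemma \ref{lem:neumann}, $T$ is invertible in $\cE\otimes\cA$. Its image $T'$ under the homomorphism $\pi\otimes\id$ is thus invertible.
\end{proof}

This answers the two questions of the introduction. The following theorem contains \cite[Theorems 5.4 and 5.7]{HMS18}.

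\begin{thm}\label{thm:eval}
Let $r$ and $r'$ be matrix-equivalent regular expressions, let $\cA$ be stably finite, and let $X\in\dom_\cA(r)$.
\begin{enumerate}
\item[(i)] If $X\in\dom_\cA(r')$, then $r(X)=r'(X)$.
\item[(ii)] If $r'$ is a minimal descriptor realization, then $X\in\dom_\cA(r')$, and hence $r(X)=r'(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), put $D=0$ and choose $(C',A',B')$ for $r'$ by Corollary \ref{cor:linearize}(i). For (ii), let $D+C'(I-L_{A'})^{-1}B'$ be the monic form of $r'$. In both cases, choose $(C,A,B)$ for $r$ and this $D$ by Corollary \ref{cor:linearize}(i), so that $I-L_A(X)$ is invertible. Lemma \ref{lem:nilpotent} gives $r(N)=r'(N)$ for every $m$, which by \eqref{eq:coeff} is \eqref{eq:same}. Now apply Proposition \ref{prop:compare}.
\end{proof}

\begin{rem}
Although we will not need it, part (i) extends to matrix-equivalent expressions which are not regular but are both defined at some $Y\in M_n(\KK)^g$. This is the case of Cohn's theorem that \cite[Theorem 5.3]{HMS18} quotes without proof. As in \cite{Vol18,PV21}, we expand around $Y$. Substitute $Y_j+z_j$ for $x_j$, where $z_j$ is an $n\times n$ matrix of new variables. This turns $r$ and $r'$ into matrix-equivalent regular expressions in $gn^2$ variables. For $X\in\dom_\cA(r)\cap\dom_\cA(r')$, apply (i) to them at $z_j=I_n\otimes X_j-Y_j\otimes1$. We get $r(I_n\otimes X)=r'(I_n\otimes X)$, and thus $r(X)=r'(X)$.
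\end{rem}

\section{Application to Free Probability}\label{sec:FP}

\subsection{Minimal Selfadjoint Realizations}

The main result also asserts that minimal selfadjoint realizations exist; compare \cite[Lemma 4.1]{HMV06}. We obtain them directly from the Hankel construction of Fliess \cite{Fl74}, carried out as a GNS construction with an indefinite form.

\begin{lem}\label{lem:minimal}
Let $r$ be a regular selfadjoint expression of size $k\times k$, and let $\Delta=\Delta^*\in M_k(\KK)$. Then $r$ has a minimal selfadjoint descriptor realization $\Delta+\Xi^*(J-L_M)^{-1}\Xi$.
\end{lem}

\begin{proof}
Choose $(C,A,B)$ by Corollary \ref{cor:linearize}(i) with $D=\Delta$, and put $s_w=CA^wB$. Since $N$ is a selfadjoint tuple in the $*$-algebra $\cN$, we have $r(N)^*=r(N)$, and \eqref{eq:coeff} gives $s_w^*=s_{w^*}$. Hence
$$[x^\alpha\otimes\xi,\ x^\beta\otimes\eta]=\eta^*s_{\beta^*\alpha}\,\xi$$
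defines a hermitian form on $V=\KK\langle x\rangle\otimes\KK^k$, for which left multiplication by each $x_j$ is symmetric. Its radical $V_0=\{f:[f,V]=0\}$ is therefore invariant under the $x_j$. It has finite codimension, because it contains the kernel of the linear map $x^\alpha\otimes\xi\mapsto A^\alpha B\xi$.

Choose a basis of $V/V_0$ in which the form reads $[f,h]=h^*Jf$, with $J$ diagonal with entries $\pm1$. Let $A'_j$ be the matrix of $x_j$, let $B'$ be the matrix of $\xi\mapsto1\otimes\xi+V_0$, and put $C'=B'^*J$. For all $f\in V/V_0$ we have
\begin{equation}\label{eq:gns}
\eta^*C'A'^{\,w}f=[A'^{\,w}f,\ 1\otimes\eta]=[f,\ x^{w^*}\otimes\eta].
\end{equation}
The triple $(C',A',B')$ is controllable by construction, and it is observable by \eqref{eq:gns}, since the form is nondegenerate on $V/V_0$. For $f=B'\xi$, \eqref{eq:gns} gives $C'A'^{\,w}B'=s_w$. By Proposition \ref{prop:compare}(i) for matrix algebras, $\Delta+C'(I-L_{A'})^{-1}B'$ is thus matrix-equivalent to $r$. It is the monic form of $\Delta+\Xi^*(J-L_M)^{-1}\Xi$ with $\Xi=JB'$ and $M_j=JA_j'$, and $M_j=M_j^*$ expresses the symmetry of $x_j$.
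\end{proof}

\subsection{Cauchy Transforms from Linear Pencils}

From now on $\KK=\CC$. A \textbf{$C^*$-probability space} $(\cA,\phi)$ is a $C^*$-algebra with a state. Let $\mathbb H^+(M_k(\CC))$ be the set of all $Z\in M_k(\CC)$ with positive definite imaginary part. The \textbf{Cauchy transform} of $Y=Y^*\in M_k(\cA)$ is
$$G_Y(Z)=(\id\otimes\phi)\big[(Z-Y)^{-1}\big],\qquad Z\in\mathbb H^+(M_k(\CC));$$
the inverse exists because the imaginary part of $Z-Y$ is positive and invertible.

In the rest of this section, $r$ is a selfadjoint $k\times k$ matrix of rational expressions, $(\cA,\phi)$ is a $C^*$-probability space, and $X\in\dom_\cA(r)$ is a tuple of selfadjoint elements.

\begin{definition}
Let $\br=\Delta+\Xi^*\Lambda^{-1}\Xi$, where $\Delta=\Delta^*\in M_k(\CC)$, $\Xi\in M_{n\times k}(\CC)$, and $\Lambda=\Lambda^*$ is an $n\times n$ linear pencil. We say that \textbf{$\br$ realizes $r$ at $X$} if $\Lambda(X)$ is invertible and $\br(X)=r(X)$.
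\end{definition}

The first half of the main result explains what such an $\br$ is good for.

\begin{thm}[{\cite[Theorem 6.10]{HMS18}}]\label{thm:main1}
Suppose that $\Delta+\Xi^*\Lambda^{-1}\Xi$ realizes $r$ at $X$, and put
$$\widehat\Lambda(x)=\mat{\Delta&\Xi^*\\ \Xi&-\Lambda(x)}.$$
Then, for every $Z\in\mathbb H^+(M_k(\CC))$,
\begin{align}
\big(Z-r(X)\big)^{-1}&=\mat{I_k&0}\left(\mat{Z&0\\0&0}-\widehat\Lambda(X)\right)^{-1}\mat{I_k\\0},\label{eq:res}\\
G_{r(X)}(Z)&=\lim_{\varepsilon\searrow0}\ \mat{I_k&0}G_{\widehat\Lambda(X)}\left(\mat{Z&0\\0&i\varepsilon I_n}\right)\mat{I_k\\0}.\label{eq:cauchy}
\end{align}
\end{thm}

\begin{proof}
We argue as in \cite{HMS18}. In
$$\mat{Z&0\\0&0}-\widehat\Lambda(X)=\mat{Z-\Delta&-\Xi^*\\-\Xi&\Lambda(X)},$$
both the block $\Lambda(X)$ and its Schur complement $Z-r(X)$ are invertible. By Sect.~\ref{subsec:Schur}, the whole matrix is invertible and \eqref{eq:res} holds. As inversion is continuous, its inverse is the norm limit of $\big((Z\oplus i\varepsilon I_n)-\widehat\Lambda(X)\big)^{-1}$ as $\varepsilon\searrow0$. Applying $\phi$ to each entry gives \eqref{eq:cauchy}.
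\end{proof}

The second half supplies the realizations.

\begin{thm}[{\cite[Theorem 6.11]{HMS18}}]\label{thm:main2}\
\begin{enumerate}
\item[(1)] There exists a selfadjoint formal linear representation $(Q,v)$ of $r$, and for each such pair, $-v^*Q^{-1}v$ realizes $r$ at $X$.
\item[(2)] Let $r$ be regular and let $\phi$ be a faithful trace. Then a selfadjoint descriptor realization $\br$ of $r$ realizes $r$ at $X$ in each of the following cases:
\begin{enumerate}
\item[(i)] $X\in\dom_\cA(\br)$;
\item[(ii)] $\br$ is minimal.
\end{enumerate}
Moreover, $r$ has a minimal selfadjoint descriptor realization.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Existence is Corollary \ref{cor:linearize}(ii). The rest is the defining property of $(Q,v)$, with $\Delta=0$, $\Xi=v$, and $\Lambda=-Q$.

(2) By Lemma \ref{lem:trace}, $\cA$ is stably finite. Cases (i) and (ii) are thus the two parts of Theorem \ref{thm:eval} with $r'=\br$. The last assertion is Lemma \ref{lem:minimal}.
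\end{proof}

For freely independent $X_1,\dots,X_g$, the right hand side of \eqref{eq:cauchy} can be computed by the subordination method of \cite{BMS17}. The algorithms of \cite[Algorithms 6.14 and 6.15]{HMS18} for distributions ($k=1$) and Brown measures ($k=2$) use realization theory only through the two theorems above, and so they apply without change.

\end{document}
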